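\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}

\begin{document}
\title{\bf A short construction of fronts in both directions\\ for the FitzHugh-Nagumo equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\textbf{Abstract}:
Chen and Choi proved that the FitzHugh-Nagumo equations with two diffusing components have a traveling front in which the invading state is the one of higher energy. We give a short proof of this theorem. The equation for the activator is factored into two first order equations. One application of Schauder's theorem then produces the wave and its speed, and a monotone quantity identifies the state behind the front. Neither variational methods nor invariant manifolds are used. We also recover the front running in the opposite direction, the shape of the profile, and the coexisting faster pulse.
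\end{quote}

\section{Introduction}

In a scalar reaction-diffusion equation, and more generally in a gradient system, a traveling front lowers the energy. Of two given equilibria, therefore, only one can invade the other. Activator-inhibitor systems are not bound by this rule. Chen and Choi \cite{CC} showed that the FitzHugh-Nagumo equations
\begin{equation}\label{FN}
\left\{\begin{array}{l}
u_t=u_{xx}+\dfrac1d\,(f(u)-v),\\[2mm]
v_t=v_{xx}+u-\gamma v,
\end{array}\right.
\end{equation}
where $f(u)=u(u-\beta)(1-u)$, $0<\beta<1/2$ and $d,\gamma>0$, can carry two opposite fronts and a pulse for a single choice of the parameters. Their main theorem is the existence of the front in which the state of higher energy is the invader. Our aim is to prove it by a short and elementary argument. Two facts about the nullclines are needed to state the results.

\begin{enumerate}
\item[(N1)] The function $f$ has a local minimum at $\check\rho\in(0,\beta)$ and a local maximum at $\hat\rho\in(\frac{1+\beta}2,1)$. Let $\tilde\gamma_1=\hat\rho/f(\hat\rho)$. If $\gamma>\tilde\gamma_1$, there is exactly one $\mu\in(\hat\rho,1)$ with $f(\mu)=\mu/\gamma$. This number is called $\mu_3$ in \cite{CC}.
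\item[(N2)] Let $\nu=\check\rho+\hat\rho=\frac23(1+\beta)$. Then $f(\nu-u)=f(\nu)-f(u)$ for all $u$. Let $\gamma_*=\nu/f(\nu)=\frac{9}{(1-2\beta)(2-\beta)}$. If $\tilde\gamma_1<\gamma<\gamma_*$, then $\mu<\nu$, and the energy $\int_0^\mu(\xi/\gamma-f(\xi))\,d\xi$ of the equilibrium $(\mu,\mu/\gamma)$ exceeds that of $(0,0)$.
\end{enumerate}

\begin{thm}\label{main}
Let $\beta\in(0,1/2)$ and $\gamma>\tilde\gamma_1$. There is a $d_f>0$ such that, for every $d\in(0,d_f]$, system (\ref{FN}) has a traveling front $(u_f,v_f)$ with speed $c_f>0$ and
\[
\lim_{x\to\infty}(u_f,v_f)=(0,0),\qquad \lim_{x\to-\infty}(u_f,v_f)=(\mu,\mu/\gamma).
\]
Moreover $c_f\sqrt{2d}=1-2\beta+O(d)$.
\end{thm}

This contains Theorem 1.1 of \cite{CC}, where it is assumed in addition that $\beta>\beta_0$ and $\tilde\gamma_2<\gamma<\gamma_*$ for certain $\beta_0>0$ and $\tilde\gamma_2>\tilde\gamma_1$, and that an inequality (H1) between $d$, $\gamma$ and $f'(\mu)$ holds. The other three theorems of \cite{CC} can be reached from the same construction, again without these restrictions.

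\begin{thm}\label{opp}
Let $\beta\in(0,1/2)$ and $\tilde\gamma_1<\gamma<\gamma_*$. For all sufficiently small $d$, system (\ref{FN}) also has a traveling front with positive speed which tends to $(\mu,\mu/\gamma)$ as $x\to\infty$ and to $(0,0)$ as $x\to-\infty$.
\end{thm}

\begin{thm}\label{pulse}
Let $\beta\in(0,1/2)$ and $\tilde\gamma_1<\gamma<\gamma_*$. There is a $d_p\in(0,d_f)$ such that, for every $d\in(0,d_p]$, system (\ref{FN}) has a traveling pulse $(u_p,v_p)$ which tends to $(0,0)$ as $|x|\to\infty$ and has speed $c_p>c_f$.
\end{thm}

\begin{thm}\label{profile}
If $d_f$ is small enough, the front constructed in Theorem \ref{main} has the following properties.
\begin{enumerate}
\item[(i)] There are points $\zeta_M<\zeta_0<\zeta_m$ such that $u_f>0$ to the left of $\zeta_0$, $u_f<0$ to the right of $\zeta_0$, $u_f'<0$ on $(\zeta_M,\zeta_m)$, and $u_f'>0$ outside $[\zeta_M,\zeta_m]$. Also $u_f<1$, $v_f>0$ and $v_f'<0$ on $\R$.
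\item[(ii)] $dc_f^2<(1-2\beta)^2/2$.
\item[(iii)] As $d\to0$, we have $dc_f^2\to(1-2\beta)^2/2$, $u_f(\zeta_M)\to1$, $u_f(\zeta_m)\to0$ and $v_f(\zeta_M)\to0$.
\end{enumerate}
\end{thm}

Two proofs of the existence of this front are known to us. In \cite{CC}, which builds on \cite{CC1}, a nonlocal functional is minimized under constraints on the size and on the sign changes of $u$. Most of the work goes into showing that the constraints are inactive and into finding the limit at $-\infty$. A shorter proof, and the closest earlier work, is due to Cornwell and Jones \cite[Section 2.3]{CJ}. They treat the wave equation, with the speed appended, as a fast-slow system in $\R^5$. They find a connecting orbit of the layer problem by shooting, verify by a Melnikov calculation that two invariant manifolds meet transversally along it, and conclude by Fenichel's persistence theorems \cite{Fe}. This covers the parameters of Theorem \ref{main}, and it also gives local uniqueness, which we do not discuss. Their pulse, constructed for small $\gamma$, relies on the Exchange Lemma. Fronts in both directions were studied earlier in \cite{RT,De} when $v$ does not diffuse, and in \cite{IMN} for a related singular limit.

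The proof of Theorem \ref{main} given here uses only the comparison theorem for a scalar first order equation and Schauder's theorem. It rests on the identity
\begin{equation}\label{factor}
u''+(1-2\beta)u'+2f(u)=w'+2(u-\beta)w,\qquad\mbox{where } w=u'+u(1-u).
\end{equation}
The case $w\equiv0$ is Huxley's explicit front of the Nagumo equation \cite{Mc}, and factorizations of this kind have been used to find exact solutions \cite{RC}. We take $w$ as the unknown. The equation for $u$ is then stable in both directions away from the transition layer, and the equation for $w$ is linear, with one solvability condition that selects the speed. The layer and the long tail behind it are thus obtained together. The limit at $-\infty$ comes from the cancellation of the coupling terms that is characteristic of skew-gradient systems \cite{Y}.

The paper is organized as follows. Sections \ref{sec_fixed} and \ref{sec_main} contain the complete proof of Theorem \ref{main}. The remaining sections concern the companion results. Section \ref{sec_profile} describes the profile, Section \ref{sec_pulse} constructs the pulse, and Section \ref{sec_speed} compares the two speeds. Section \ref{sec_opp} deduces Theorem \ref{opp} from Theorem \ref{main} alone.

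\section{A fixed point problem}\label{sec_fixed}

We look for solutions of (\ref{FN}) that depend only on $(x-ct)/\sqrt{2d}$, and call this variable $x$ again. With $s=c\sqrt{2d}$ and $Dz=z''+sz'$, the equations become
\begin{equation}\label{TW}
Du=2(v-f(u)),\qquad Dv=2d(\gamma v-u).
\end{equation}
Put $s_0=1-2\beta$ and $s=s_0+\sigma$. By (\ref{factor}), the first equation is equivalent to
\begin{equation}\label{split}
u'=w-u(1-u),\qquad w'+2(u-\beta)w=2v-\sigma u'.
\end{equation}
Fix $\rho\in(\hat\rho,\mu)$ and $k\in(f(\mu),f(\rho))$, and let $\chi(v)=\max\{-k,\min\{v,k\}\}$. Set
\[
m=\rho(1-\rho),\qquad a=2(\rho-\beta),\qquad \kappa=\tfrac23s_0 .
\]
Then $\kappa<s_0<a$ and $2k<2f(\rho)=am$. Define
\[
K=\Big\{(w,\sigma)\in C(\R)\times\R:\ |w(x)|\le m\min\{1,\tfrac13e^{-\kappa x}\},\ \ |\sigma|\le\tfrac14s_0\Big\}.
\]
Throughout the paper $d$ is small. The letter $C$ denotes positive constants that depend neither on $d$ nor on the element of $K$ at hand. Starting from $(w,\sigma)\in K$, we solve in turn for $u$, for $v$, and for a new pair $(w^*,\sigma^*)$.

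\begin{lemma}\label{lem_u}
The solution of $u'=w-u(1-u)$, $u(0)=\rho$, exists on $\R$ and satisfies
\begin{equation}\label{ubound}
\rho\le u\le\tfrac32\ \mbox{ on }(-\infty,0],\qquad |u|+|u'|\le C\min\{1,e^{-\kappa x}\}\ \mbox{ on }\R.
\end{equation}
\end{lemma}

\begin{proof}
Since $|w|\le m\le\frac14$, the right hand side of the equation is nonpositive at $u=\rho$ and positive at $u=\frac32$. Hence $u$ stays in $[\rho,\frac32]$ as $x$ decreases from $0$. For $x\ge0$ let $B(x)=\rho/(\rho+(1-\rho)e^{\kappa x})$. Then $B'=-\kappa B(1-B)$ and $B(1-B)\ge me^{-\kappa x}$, so that $|w|\le(1-\kappa)B(1-B)$. Thus $B$ is a supersolution and $-B$ is a subsolution, which gives $|u|\le B$. The bound on $u'$ follows from the equation.
\end{proof}

Next let $r_-<0<r_+$ be the roots of $r^2+sr=2d\gamma$, and let
\[
G(x)=\frac{2d}{r_+-r_-}\min\{e^{r_-x},e^{r_+x}\}.
\]
The bounded solution of $Dv=2d(\gamma v-u)$ is $v=G*u$. Direct integration gives
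\[
\int_\R G=\frac1\gamma,\qquad \int_\R|G'|=2G(0)\le Cd,\qquad \int_\R G(y)e^{\kappa y}\,dy=\frac{2d}{2d\gamma+\kappa(s-\kappa)}\le Cd,
\]
because $s-\kappa\ge s_0/12$. Also $|G'|\le CG$. Therefore (\ref{ubound}) implies
\begin{equation}\label{vbound}
|v|\le C\min\{1,de^{-\kappa x}\},\qquad |v'|\le Cd\min\{1,e^{-\kappa x}\}.
\end{equation}

\begin{lemma}\label{lem_w}
There is exactly one $\sigma^*\in\R$ for which
\begin{equation}\label{wstar}
(w^*)'+2(u-\beta)w^*=2\chi(v)-\sigma^*u'
\end{equation}
has a bounded solution $w^*$. This solution is unique, and for small $d$
\begin{equation}\label{wbound}
|\sigma^*|\le Cd,\qquad |w^*|\le\min\{m,Cde^{-\kappa x}\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $E(x)=\exp\int_0^x2(u-\beta)$. By (\ref{ubound}),
\begin{equation}\label{Ebound}
\frac{E(y)}{E(x)}\le e^{-a(x-y)}\ \ (y\le x\le0),\qquad \frac{E(y)}{E(x)}\le Ce^{-2\beta(y-x)}\ \ (0\le x\le y).
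\end{equation}
In particular $E$ decays at both ends. Denote the right hand side of (\ref{wstar}) by $h$. A bounded solution exists if and only if $\int_\R Eh=0$, and it is then given by
\begin{equation}\label{voc}
w^*(x)=\int_{-\infty}^x\frac{E(y)}{E(x)}h(y)\,dy=-\int_x^\infty\frac{E(y)}{E(x)}h(y)\,dy .
\end{equation}
The condition $\int_\R Eh=0$ reads
\begin{equation}\label{speed}
\sigma^*\int_\R Eu'=2\int_\R E\chi(v).
\end{equation}
It determines $\sigma^*$, since an integration by parts gives
\begin{equation}\label{nondeg}
-\int_\R Eu'=2\int_\R E(u-\beta)^2\ge(\rho-\beta)\int_{-\infty}^0E'=\rho-\beta .
\end{equation}
As $\kappa<a$, it follows from (\ref{vbound}) and (\ref{Ebound}) that $|\sigma^*|\le Cd$. Consequently $|h|\le Cde^{-\kappa x}$, and $|h|\le2k+Cd\le am$. Now use the first formula in (\ref{voc}) for $x\le0$ and the second for $x\ge0$. We obtain $|w^*|\le Cde^{-\kappa x}$ on $\R$ and $|w^*|\le m$ on $(-\infty,0]$, which proves (\ref{wbound}).
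\end{proof}

We use Schauder's theorem in the following form \cite[Corollary 11.2]{GT}: a continuous map of a nonempty closed convex subset of a Banach space into itself has a fixed point if its image is precompact.

\begin{lemma}\label{lem_fix}
For small $d$ the map $T(w,\sigma)=(w^*,\sigma^*)$ has a fixed point in $K$.
\end{lemma}

\begin{proof}
The set $K$ is closed and convex in the Banach space with norm $\sup e^{-|x|}|w|+|\sigma|$, and convergence of $w$ in $K$ means locally uniform convergence. By (\ref{wbound}), $T(K)\subset K$. By (\ref{wstar}), the functions $w^*$ have a common Lipschitz constant, so $T(K)$ is precompact. If $(w,\sigma)$ converges in $K$, then $u$, $u'$ and $E$ converge locally uniformly and $G$ converges in $L^1$. Dominated convergence, applied to $G*u$, (\ref{speed}) and (\ref{voc}), shows that $\sigma^*$ converges and that $w^*$ converges pointwise, hence locally uniformly. Thus $T$ is continuous.
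\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec_main}

At a fixed point of $T$, the pair $(u,v)$ solves (\ref{TW}) with $\chi(v)$ in place of $v$ in the first equation. The next lemma removes the truncation and finds the limit at $-\infty$. Theorem \ref{main} needs only the case $\lambda=\mu$.

\begin{lemma}\label{lem_tail}
Let $\lambda\in[\mu,1)$, and write $p=u-\lambda$, $q=v-f(\lambda)$. Suppose that $u,v\in C^2(-\infty,0]$ are bounded, have bounded first derivatives, and satisfy
\[
Du=2(\chi(v)-f(u)),\qquad Dv=2d(\gamma q-p),\qquad \rho\le u\le\tfrac32,\qquad |v(0)|\le Cd .
\]
If $d$ is small, then $-Cd\le v<k$ on $(-\infty,0]$, and $(u,v)\to(\lambda,f(\lambda))$ as $x\to-\infty$.
\end{lemma}

\begin{proof}
Note that $0<f(\lambda)<k$ and $|p|\le1$. Put $\tilde q=\chi(v)-f(\lambda)$ and
\[
\Phi=\frac d2\,p^2+Q(v),\qquad Q(v)=\int_{f(\lambda)}^v(\chi(t)-f(\lambda))\,dt .
\]
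Then $Q$ is convex, $0\le Q(v)\le q\tilde q$, and $Q(v)=q^2/2$ when $|v|\le k$. The derivative $\Phi'$ is bounded and locally Lipschitz. Since $f'\le f'(\rho)<0$ on $[\rho,\infty)$, we have almost everywhere
\[
D\Phi\ \ge\ d\,p\,Du+\tilde q\,Dv\ =\ 2d\,\big[p\,(f(\lambda)-f(u))+\gamma q\tilde q\,\big]\ \ge\ \varepsilon\Phi,
\]
where $\varepsilon=\min\{4|f'(\rho)|,2d\gamma\}>0$. Thus $e^{sx}\Phi'$ is nondecreasing. It vanishes at $-\infty$, so $\Phi'\ge0$. Integrating $\varepsilon\Phi\le\Phi''+s\Phi'$ shows that $\Phi$ is integrable on $(-\infty,0]$. Hence $\Phi(-\infty)=0$, which gives the limit of $(u,v)$.

The bounds on $v$ come from the monotonicity of $\Phi$. First, $Q(v)\le\Phi(0)\le\frac12f(\lambda)^2+Cd$, which forces $v\ge-Cd$. Next suppose that $v(x_1)=k$. Then $v(x_2)=f(\lambda)$ at some $x_2\in(x_1,0)$, and
\[
\tfrac12(k-f(\lambda))^2\le\Phi(x_1)\le\Phi(x_2)\le d/2 .
\]
This is false for small $d$.
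\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Take the fixed point from Lemma \ref{lem_fix}. By (\ref{ubound}) and (\ref{vbound}), $(u,v)\to(0,0)$ as $x\to\infty$, and $|v|\le Cd$ on $[0,\infty)$. Since $\gamma f(\mu)=\mu$, Lemma \ref{lem_tail} applies with $\lambda=\mu$. It shows that $|v|<k$ on all of $\R$, so that $(u,v)$ solves (\ref{TW}), and that $(u,v)\to(\mu,\mu/\gamma)$ as $x\to-\infty$. Finally $c_f\sqrt{2d}=s=s_0+O(d)>0$ by (\ref{wbound}). \hfill$\Box$

\section{The profile of the front}\label{sec_profile}

In this section $(u,v)=(u_f,v_f)$. We use the maximum principle in the following form. Let $z$ be bounded on an interval and nonnegative at its finite endpoints, and let $Dz\le A(x)z$, where $A$ is bounded and $\inf A>0$. Then $z>0$ in the interior, unless $z\equiv0$. For an infinite interval, apply the classical statement \cite[Chapter 1]{PW} first to $z+\varepsilon\cosh\alpha x$, with $\alpha$ small and $\varepsilon\to0$. We also need Taylor's formula
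\begin{equation}\label{taylor}
f(u)-f(\lambda)-f'(\lambda)(u-\lambda)=(u-\lambda)^2(1+\beta-2\lambda-u).
\end{equation}
The use of the combinations $p+\eta q$ in the next proof is taken from \cite[Section 6]{CC}.

\begin{lemma}\label{lem_pos}
For small $d$ we have $0<v<f(\mu)$ and $u<1$ on $\R$, and $\sigma<0$.
\end{lemma}

\begin{proof}
At a maximum of $u$ we have $f(u)\ge v\ge-Cd$, so $u\le1+\beta$. At a minimum we have $f(u)\le v<k<f(\hat\rho)$, so (\ref{taylor}) with $\lambda=\hat\rho$ gives
\begin{equation}\label{lower}
u>1+\beta-2\hat\rho\quad\mbox{on }\R .
\end{equation}
Let $(p,q,\alpha)$ be either $(u,v,\beta)$ or $(\mu-u,\,f(\mu)-v,\,-f'(\mu))$. By (\ref{taylor}) with $\lambda=0$ or $\lambda=\mu$,
\[
Dp\le2(\alpha p+q),\qquad Dq=2d(\gamma q-p).
\]
For small $d$ the equation $\eta(\alpha-d\eta)=1+d\gamma\eta$ has a root $\eta>0$. Then $\alpha-d\eta>0$ and $D(p+\eta q)\le2(\alpha-d\eta)(p+\eta q)$, whence $p+\eta q\ge0$. This gives $Dq\le2d(\gamma+\eta)q$, whence $q>0$. Thus $0<v<f(\mu)$. Now $f(u)>0$ at the maximum of $u$, so $u<1$, and $\sigma<0$ by (\ref{speed}) and (\ref{nondeg}).
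\end{proof}

\noindent{\bf Proof of Theorem \ref{profile}.}
Part (ii) says that $\sigma<0$. By (\ref{wbound}), $w\to0$ locally uniformly as $d\to0$. Hence $u\to U$ in $C^1_{loc}(\R)$, where $U'=-U(1-U)$ and $U(0)=\rho$. Using also (\ref{ubound}), we can fix $R_0$ so that for small $d$
\[
u(-R_0)>\mu,\qquad u'<0<u\ \mbox{ on }[-R_0,R_0],\qquad |u|\le\check\rho/2\ \mbox{ on }[R_0,\infty).
\]

\noindent{\em Step 1.} On $(-\infty,-R_0]$ we have $D(u-\mu)<2(f(\mu)-f(u))$ and $u\ge\rho$, so $u>\mu$ by the maximum principle. Therefore $\gamma v-u<0$ there, and
\begin{equation}\label{vprime}
v'(x)=2d\int_{-\infty}^xe^{s(t-x)}(\gamma v-u)\,dt<0\qquad(x\le-R_0).
\end{equation}

\noindent{\em Step 2.} On $[R_0,\infty)$ we have $Du>0$ wherever $u\ge0$. At such points $u'<0$, for otherwise $u$ would have a positive maximum further to the right. So $u$ has at most one zero $\zeta_0$, and is negative beyond it.

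Suppose that $u>0$ on $\R$. Then $v=G*u\ge\varepsilon e^{r_-x}$ on $[0,\infty)$ for some $\varepsilon>0$. On $[R_0,\infty)$ we have $-f(u)\ge d\gamma u$, so the bounded function $Z=u'-r_-u$ satisfies $Z'-r_+Z=Du-2d\gamma u\ge2v$. Integration from $+\infty$ gives $Z\le-\varepsilon'e^{r_-x}$ with $\varepsilon'>0$. This says that $(e^{-r_-x}u)'\le-\varepsilon'$, contrary to $u>0$. Hence $\zeta_0$ exists.

\noindent{\em Step 3.} On $[\zeta_0,\infty)$ we have $v>0$ and $Dv>0$, so $v'<0$ by the first argument of Step 2. On $[-R_0,\zeta_0]$ we have $D(-v')=2d\gamma(-v')+2du'\le2d\gamma(-v')$, so $v'<0$ there too.

\noindent{\em Step 4.} Since $u>\mu=u(-\infty)$ on $(-\infty,-R_0]$, the function $u'$ has a largest zero $\zeta_M$ in that interval. Since $u<0=u(\infty)$ on $(\zeta_0,\infty)$, it has a smallest zero $\zeta_m$ in that one. Clearly $u'<0$ on $(\zeta_M,\zeta_m)$. Outside this interval $f'(u)$ is negative and bounded away from $0$, and
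\begin{equation}\label{uprime}
Du'+2f'(u)u'=2v'<0 .
\end{equation}
The maximum principle gives $u'>0$ outside $[\zeta_M,\zeta_m]$, which proves (i).

Finally, $u\to U$ and $u<1$ imply $u(\zeta_M)\to1$. The rest of (iii) follows from $\sigma=O(d)$, $0<v(\zeta_M)\le f(u(\zeta_M))$ and $f(u(\zeta_m))\le v(\zeta_m)\le Cd$. \hfill$\Box$

\section{Traveling pulse solution}\label{sec_pulse}

Let $\tilde\gamma_1<\gamma<\gamma_*$. Then $\gamma f(\nu)<\gamma f(\mu)=\mu$, and we may assume that $\rho$ was chosen in Section \ref{sec_fixed} with $\rho>\gamma f(\nu)$. By (N2), the substitution $\bar u=\nu-u$, $\bar v=f(\nu)-v$ preserves the first equation of (\ref{TW}). As in the classical picture of the pulse (see \cite{CJ}), we place a front at $x=0$ and a reflected front at an unknown point $x=-\ell$. The barred functions are written in the variable $y=x+\ell$. If $\bar w=\bar u'+\bar u(1-\bar u)$, then
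\begin{equation}\label{H}
w+\bar w=H(\bar u),\qquad H(t)=\nu(1-\nu)+2t(\nu-t).
\end{equation}
The function $H$ increases for $t\le\nu/2$, and $H(0)<m$. Also $\nu-\rho<\check\rho<\min\{\beta,\nu/2\}$. Fix $b\in(0,\nu-\rho)$ with $H(b)<m$, and consider
\[
\bar u'=\bar w-\bar u(1-\bar u)\quad(y\le0),\qquad\bar u(0)=b,
\]
for $\bar w$ in the set $\bar K$ of continuous functions on $(-\infty,0]$ with $|\bar w|\le\min\{m,\varepsilon_1e^{-\kappa y}\}$. If $\bar w=0$, then $\bar u(-\infty)=1$. By continuous dependence we can fix $R>0$ and $\varepsilon_1\in(0,m-H(b))$ so that $0<\bar u<1$ on $[-R,0]$ and $\bar u(-R)>\rho$ for all $\bar w\in\bar K$. As in Lemma \ref{lem_u}, $\rho\le\bar u\le\frac32$ for $y\le-R$. We write $\bar E(y)=\exp\int_0^y2(\bar u-\beta)$.

Two more constants, $\varepsilon_2\in(0,k-f(\nu))$ and $L>1$, will be fixed below in this order, before $d$. Let $I=[1/(Ld),L/d]$ and $(w,\sigma,\bar w,\ell)\in K\times\bar K\times I$. Let $u_1$ be the function associated with $w$ by Lemma \ref{lem_u}, and set
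\[
u(x)=\begin{cases}u_1(x),&x\ge-\ell,\\ \nu-\bar u(x+\ell),&x<-\ell,\end{cases}\qquad v=G*u,\qquad \bar v(y)=f(\nu)-v(y-\ell).
\]
Although $u$ may jump at $-\ell$, the bounds (\ref{vbound}) still hold. For $y\le0$, let $\bar g(y)$ be the point closest to $\bar v(y)$ in the interval $|t|\le\min\{k,\varepsilon_2e^{-\kappa y}\}$. Define a new element $(w^*,\sigma^*,\bar w^*,\ell^*)$ as follows.
\begin{enumerate}
\item[(a)] On $[-\ell,\infty)$, $w^*$ is a bounded solution of (\ref{wstar}) with $w^*(-\ell)=H(b)-\bar w(0)$. This determines $\sigma^*$. To the left of $-\ell$, $w^*$ is continued as a constant.
\item[(b)] $\bar w^*(y)=\bar E(y)^{-1}\int_{-\infty}^y\bar E\,(2\bar g-\sigma^*\bar u')$ for $y\le0$.
\item[(c)] $\ell^*$ is the point of $I$ closest to $\ell+u_1(-\ell)-(\nu-b)$.
\end{enumerate}

\begin{lemma}\label{lem_fix2}
If $\varepsilon_2$ is small, then for any $L$ and all small $d$ this map has a fixed point, and (\ref{wbound}) holds for it.
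\end{lemma}

\begin{proof}
Take $d$ so small that $e^{-\kappa\ell}\le d$ for $\ell\in I$. Note that $|w^*(-\ell)|\le m$. With $E$ formed from $u_1$, the solvability condition in (a) is $w^*(-\ell)E(-\ell)+\int_{-\ell}^\infty Eh=0$. Since $E(-\ell)\le e^{-a\ell}\le d$, we find as in Lemma \ref{lem_w} that $|\sigma^*|\le Cd$ and $|h|\le\min\{am,Cde^{-\kappa x}\}$. The estimate of $w^*$ for $x\ge0$ is unchanged, and for $-\ell\le x\le0$
\[
|w^*(x)|\le me^{-a(x+\ell)}+\int_{-\ell}^xe^{-a(x-t)}|h(t)|\,dt\le\min\{m,Cde^{-\kappa x}\}.
\]
So (\ref{wbound}) holds on $\R$. In (b) we have $\bar E(t)/\bar E(y)\le Ce^{-a(y-t)}$ for $t\le y\le0$, with $C=1$ if $y\le-R$. Hence $|\bar w^*|\le C(\varepsilon_2+d)e^{-\kappa y}$, and $|\bar w^*|\le(2k+Cd)/a\le m$ for $y\le-R$. Thus $\bar w^*\in\bar K$ if $\varepsilon_2$ and $d$ are small. Compactness and continuity follow as in Lemma \ref{lem_fix}, and Schauder's theorem applies.
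\end{proof}

We record one estimate, valid for the front as well. The function $z=v-v'/r_-$ satisfies $z'=r_+(z-u/\gamma)$ and $|z-v|\le Cd$. Consequently, if $u\ge\rho$ on $[x_1,x_2]$, then
\begin{equation}\label{slow}
v(x_1)\ge\rho/\gamma+e^{-r_+(x_2-x_1)}\,(v(x_2)-\rho/\gamma)-Cd,\qquad\mbox{where } r_+\ge d/C .
\end{equation}

\begin{lemma}\label{lem_pulse}
If $L$ is large and $d$ is small, then at the fixed point $(u,v)$ solves (\ref{TW}) and tends to $(0,0)$ as $|x|\to\infty$. Moreover $v<k$ on $\R$, and $v(-\ell)=f(\nu)+O(d)$.
\end{lemma}

\begin{proof}
{\em Step 1: the jump.} For $0<y\le\ell$ put $\bar u(y)=\nu-u_1(y-\ell)$, $\bar w=\bar u'+\bar u(1-\bar u)$ and $\bar g=f(\nu)-\chi(v(y-\ell))$, and extend $\bar E$ by the same formula as before. On both sides of $y=0$ we have $(\bar E\bar w)'=\bar E(2\bar g-\sigma\bar u')$. As $\bar u<\check\rho<\beta$ for $y>0$, the weight $\bar E$ decays exponentially on both sides, uniformly in $d$. Let $b_+=\bar u(0+)$. By (a) and (\ref{H}),
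\[
H(b)-H(b_+)=\bar w(0-)-\bar w(0+)=2\int_{-\infty}^\ell\bar E\bar g\,dy+O(d).
\]
Let $\theta=\bar v(0)$, so that $|\bar v(y)-\theta|\le Cd|y|$ by (\ref{vbound}). For every $y$, the number $\bar g(y)$ is the projection of $\bar v(y)$ onto an interval containing $[-\varepsilon_2,\varepsilon_2]$. It follows that
\begin{equation}\label{jump}
{\rm sgn}(\theta)\,\big(H(b)-H(b_+)\big)\ge C^{-1}\min\{|\theta|,\varepsilon_2\}-Cd .
\end{equation}

\noindent{\em Step 2: the jump vanishes.} If $\ell=1/(Ld)$, then $|v(-\ell)|\le Cd+C/L$ by (\ref{vbound}), where $C$ does not depend on $L$. If $\ell=L/d$, then $v(-\ell)\ge(1-e^{-L/C})\rho/\gamma-Cd$ by (\ref{slow}). Since $0<f(\nu)<\rho/\gamma$, we can fix $L$ so that $\theta\ge1/C$ in the first case and $\theta\le-1/C$ in the second. By (\ref{jump}), $b_+<b$ in the first case and $b_+>b$ in the second. But $\ell^*$ is the point of $I$ closest to $\ell+b-b_+$, so in either case $\ell^*\ne\ell$. Therefore $\ell$ is an interior point of $I$, and $b_+=b$. Thus $\bar u$ and $\bar w$ are continuous at $y=0$, which means that $u\in C^1(\R)$. In addition (\ref{jump}) gives $|\theta|\le Cd$.

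\noindent{\em Step 3: the truncations are inactive.} On $[0,\infty)$ we have $|v|\le Cd$, and then (\ref{slow}) gives $v\ge-Cd$ on $[-\ell,0]$. If $v\ge k$ at some point of $[-\ell,0]$, then (\ref{slow}) and $k>\rho/\gamma$ give $v(-\ell)\ge\rho/\gamma-Cd$, contrary to $|\theta|\le Cd$. So $\chi(v)=v$ for $x\ge-\ell$.

For $y\le0$ we have $|\bar v|\le Cd(1+|y|)\le\varepsilon_2e^{-\kappa y}$, so that $\bar g=\chi(\bar v)$, and $|\bar v|\le Cd$ on $[-R,0]$. On $(-\infty,-R]$ the pair $(\bar u,\bar v)$ satisfies the hypotheses of Lemma \ref{lem_tail} with $\lambda=\nu$. Hence $-Cd\le\bar v<k$, and $(\bar u,\bar v)\to(\nu,f(\nu))$ as $y\to-\infty$. Thus $(u,v)$ solves (\ref{TW}), tends to $(0,0)$ at both ends, and satisfies $v\le f(\nu)+Cd<k$ for $x\le-\ell$.
\end{proof}

\section{Proof of Theorem \ref{pulse}}\label{sec_speed}

It remains to show that the pulse $(u_p,v_p)$ of Lemma \ref{lem_pulse} is faster than the front. We attach the subscripts $p$ and $f$ to the quantities belonging to the two waves. In this section $s$, $D$, $G$ and $E$ are those of the front, and $w_p=u_p'+u_p(1-u_p)$ on all of $\R$. Both waves satisfy (\ref{vbound}) and the second bound in (\ref{ubound}). Also $|w_p|\le C\min\{1,de^{-\kappa x}\}$ on $\R$, and $|w_p|\le m$ on $[-\ell,\infty)$. Put
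\[
\tau=\sigma_p-\sigma_f,\qquad\phi=u_p-u_f,\qquad\psi=v_p-v_f,\qquad W=w_p-w_f,
\]
and $\|z\|=\sup_\R e^{\kappa x}|z(x)|$. The symbol $o(\cdot)$ refers to the limit $d\to0$.

\begin{lemma}\label{lem_close}
For small $d$ we have $\|\phi\|\le Ce^{-\kappa\ell}$ and $\|\psi\|\le Cde^{-\kappa\ell}$.
\end{lemma}

\begin{proof}
Let $N=\|\phi\|+\|W\|$, which is finite. Subtracting the equations for the two waves gives $\phi(0)=0$ and
\begin{gather*}
\phi'=W+(u_p+u_f-1)\phi,\qquad \psi=G*\Big(\phi+\frac{\tau v_p'}{2d}\Big),\\
W'+2(u_f-\beta)W=h-2w_p\phi,\qquad h=2\psi-\sigma_p\phi'-\tau u_f' .
\end{gather*}
Hence $\|\phi'\|\le CN$ and $\|\psi\|\le Cd(N+|\tau|)$. Since $W$ is bounded, $\int_\R E(h-2w_p\phi)=0$. Here $\int_\R Ee^{-\kappa x}|w_p|\to0$ by dominated convergence. In view of (\ref{nondeg}), we get $|\tau|=o(N)$ and $\|h\|=o(N)$.

For $x\ge0$ we have $|w_p|\le Cd$. Integrating the equation for $W$ from $+\infty$ and the equation for $\phi$ from $0$, and recalling that $\kappa<1$, we find $e^{\kappa x}(|W|+|\phi|)=o(N)$. For $x\le-\ell$, boundedness gives $e^{\kappa x}(|W|+|\phi|)\le Ce^{-\kappa\ell}$. On $[-\ell,0]$ we have $u_p,u_f\ge\rho$ and $|w_p|\le m$. There we integrate the equation for $\phi$ from $0$ and the equation for $W$ from $-\ell$. Altogether,
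\[
\|\phi\|\le\frac{\|W\|}{2\rho-1+\kappa}+Ce^{-\kappa\ell}+o(N),\qquad \|W\|\le\frac{2m\|\phi\|}{a-\kappa}+Ce^{-\kappa\ell}+o(N).
\]
Since $(2\rho-1+\kappa)(a-\kappa)-2m=\kappa(s_0-\kappa)-2f'(\rho)>0$, these inequalities imply $N\le Ce^{-\kappa\ell}$. The bound on $\psi$ follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{pulse}.}
We have
\[
D\phi=2\psi-2(f(u_p)-f(u_f))-\tau u_p',\qquad D\psi=2d(\gamma\psi-\phi)-\tau v_p' .
\]
Because $0<s<2\kappa$, integration by parts produces no boundary terms, and
\[
\int_\R e^{sx}(u_f'D\phi-\phi Du_f')\,dx=\int_\R e^{sx}(v_f'D\psi-\psi Dv_f')\,dx=0 .
\]
Insert the equations for $\phi,\psi,u_f',v_f'$, and subtract $1/d$ times the second integral from the first. The coupling terms cancel, and (\ref{taylor}) yields
\begin{equation}\label{green}
\tau\int_\R e^{sx}\Big(u_p'u_f'-\frac{v_p'v_f'}d\Big)dx=2\int_\R e^{sx}u_f'\,\phi^2\,(2u_f+u_p-1-\beta)\,dx .
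\end{equation}
As $d\to0$, the integral on the left tends to $\int_\R e^{s_0x}U'^2>0$. We show that the integral on the right is positive.

By Lemma \ref{lem_close}, its part over $[-\ell/2,\infty)$ is at most $Ce^{-s\ell}e^{-(2\kappa-s)\ell/2}$ in absolute value. This is $o(d)\,e^{-s\ell}$, since $\ell\ge1/(Ld)$.

Now let $x\le-\ell/2$. From $v_f(\zeta_M)\to0$ and (\ref{slow}) on $[\zeta_M,0]$ we get $d\zeta_M\to0$. Hence $x<\zeta_M$ and $u_f'(x)>0$. The proof of (\ref{lower}) applies to the pulse, because $v_p<k$. Therefore $2u_f+u_p-1-\beta\ge2(\rho-\hat\rho)$, and the integrand is nonnegative.

Finally let $J=[-\ell-R-1,-\ell-R]$. On $J$ we have $|\phi|\ge2\rho-\nu>0$. Within distance $1$ of $J$, Lemmas \ref{lem_pulse} and \ref{lem_close} and (\ref{vbound}) give $v_f=f(\nu)+O(d)$, so that $\gamma v_f-u_f\le\gamma f(\nu)-\rho+Cd\le-1/C$. Then (\ref{vprime}) gives $v_f'\le-d/C$ on $J$. Multiply (\ref{uprime}) by a nonnegative bump function of fixed shape supported in $J$, and integrate by parts. This shows that $\int_Ju_f'\ge d/C$. So $J$ contributes at least $de^{-s\ell}/C$ to the right side of (\ref{green}). Hence $\tau>0$ for small $d$, that is, $c_p>c_f$. \hfill$\Box$

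\section{Proof of Theorem \ref{opp}}\label{sec_opp}

Following \cite{CC}, we exchange the two equilibria by a reflection. Let $\xi_1<\xi_2<\mu$ be the three roots of $f=f(\mu)$, and put $\omega=\mu-\xi_1$ and $\tilde\beta=(\mu-\xi_2)/\omega$. The substitution
\[
u=\mu-\omega\tilde u,\qquad v=f(\mu)-\omega^3\tilde v,\qquad x=\omega\tilde x,\qquad t=\omega^2\tilde t
\]
turns (\ref{FN}) into the same system with parameters $(\tilde\beta,\,\omega^2\gamma,\,d/\omega^4)$ in place of $(\beta,\gamma,d)$. Its nonlinearity is $\tilde f(\tilde u)=\omega^{-3}(f(\mu)-f(\mu-\omega\tilde u))=\tilde u(\tilde u-\tilde\beta)(1-\tilde u)$.

We check the hypotheses of Theorem \ref{main}. The points $\xi_2$ and $\nu/2$ lie in $(\check\rho,\hat\rho)$, where $f$ increases, and $f(\xi_2)=f(\mu)>f(\nu)=2f(\nu/2)>f(\nu/2)$. Hence $\xi_2>\nu/2=(\xi_1+\xi_2+\mu)/3$, which is equivalent to $\tilde\beta<1/2$. The equilibrium $(0,0)$ corresponds to $\tilde u=\mu/\omega>0$, where $\tilde f>0$ and $\tilde f'=-\beta/\omega^2<0$. It therefore lies between the local maximum point of $\tilde f$ and $1$. So the new system satisfies the condition on $\gamma$ in (N1), and $\mu/\omega$ plays the role of $\mu$. For small $d$, Theorem \ref{main} provides a front of the new system with positive speed. In the original variables it tends to $(\mu,\mu/\gamma)$ as $x\to\infty$ and to $(0,0)$ as $x\to-\infty$. \hfill$\Box$

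\end{document}
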